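\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ric}{\operatorname{Ric}}

\begin{document}

\begin{center}
{\large\bf Isoparametric geodesic spheres\\ and two-point homogeneous spaces}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small
\noindent{\bf Abstract:}
We prove the isoparametric conjecture of Tricerri and Vanhecke: a Riemannian manifold whose small geodesic spheres have constant principal curvatures is flat or locally symmetric of rank one. The proof is the same in all dimensions, including dimension $16$, which the known results on the Osserman conjecture do not cover. We also prove an intrinsic version, in terms of the Ricci curvature of the spheres, and an extension to reversible Finsler manifolds.

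\smallskip
\noindent{\bf Key words:} geodesic sphere, isoparametric hypersurface, two-point homogeneous space, Jacobi operator, Osserman manifold, reversible Finsler metric.

\smallskip
\noindent{\it Mathematics Subject Classification (2020):} 53C25, 53C35, 53C40, 53C60.}

\section{Introduction}

How much the small geodesic spheres of a Riemannian manifold know about the manifold is a classical question \cite{CV}. The model spaces are the two-point homogeneous spaces, that is, the Euclidean spaces and the symmetric spaces of rank one. Their geodesic spheres are orbits of isotropy groups, and so have constant principal curvatures. A manifold whose small geodesic spheres merely have constant mean curvature is called \emph{harmonic}, and the Lichnerowicz conjecture predicted that harmonic manifolds are locally two-point homogeneous. Szab\'o \cite{Sz1} proved this for compact simply connected manifolds, but Damek and Ricci \cite{DR} found noncompact counterexamples.

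These examples led Tricerri and Vanhecke \cite{TV} to ask for constancy of all the principal curvatures. We say that $M$ has \emph{isoparametric geodesic spheres} if, for every $p\in M$ and all sufficiently small $t>0$, the principal curvatures of the geodesic sphere $G_p(t)$ are constant on $G_p(t)$. The constants may depend on $p$ and $t$. The \emph{isoparametric conjecture} (see \cite{BV,GSV}) states that such a manifold is locally isometric to a two-point homogeneous space.

The known cases come from another conjecture. A Riemannian manifold is \emph{Osserman} if the eigenvalues of the Jacobi operator $R_v=R(\cdot,v)v$ are constant on the unit tangent bundle, and Osserman \cite{Os} conjectured that these manifolds are locally two-point homogeneous. Gilkey, Swann and Vanhecke \cite{GSV} showed that a manifold with isoparametric geodesic spheres is Osserman. The Osserman conjecture was proved by Chi \cite{Chi} when the dimension $n$ is $4$ or is not divisible by $4$, and by Nikolayevsky \cite{N1,N2} for all $n\neq16$, through a classification of the possible curvature tensors. In dimension $16$, where the Cayley planes occur, Nikolayevsky's result \cite{N3} leaves out Jacobi operators with an eigenvalue of multiplicity $7$, $8$ or $9$. To our knowledge, the isoparametric conjecture has remained open in this dimension. Berndt and Vanhecke \cite{BV} settled analogous questions for some other operator fields on geodesic spheres, and also studied manifolds whose geodesic spheres are curvature homogeneous.

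In this paper we prove the isoparametric conjecture without classifying curvature tensors. In Section 3, we show that the cubic terms in the expansions of the principal curvatures control the rank of the derivative $R_v'$ of the Jacobi operator on an extreme eigenspace of $R_v$. Reversing the geodesic preserves $R_v$ and changes the sign of $R'_v$. A topological argument of Szab\'o \cite{Sz2} then forces this rank to be zero, and we pass to the next eigenspace. In Section 4, we deduce the following two theorems.

\begin{theo}\label{thm1} $\mathbf{(Isoparametric~conjecture)}$
A connected Riemannian manifold of dimension $n\geq2$ has isoparametric geodesic spheres if and only if it is flat or locally isometric to a symmetric space of rank one.
\end{theo}

\begin{theo}\label{thm2}
Let $M$ be a connected Riemannian manifold of dimension $n\geq3$, and give its geodesic spheres the induced metrics. The following are equivalent.\\
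$(1)$ Every sufficiently small geodesic sphere has constant Ricci eigenvalues.\\
$(2)$ Every sufficiently small geodesic sphere is curvature homogeneous.\\
$(3)$ Every sufficiently small geodesic sphere is homogeneous.\\
$(4)$ $M$ is flat or locally isometric to a symmetric space of rank one.
\end{theo}

\begin{rema}
Neither theorem assumes completeness. The proofs use no case of the Osserman conjecture, and they do not settle that conjecture in dimension $16$.
\end{rema}

The argument does not use the fact that $R_v$ is quadratic in $v$, so it applies to reversible Finsler metrics. Here principal curvatures are taken in the anisotropic sense of He, Chen, Yin and Ren \cite{HCYR} (see Section 2.2). In Section 5, we prove the following.

\begin{theo}\label{thm3}
A connected reversible Finsler manifold $(M,F)$ of dimension $n\geq2$ has isoparametric geodesic spheres if and only if its Jacobi operator has constant eigenvalues on the unit tangent bundle and is parallel along every geodesic. In this case, let $\mu$ be the largest eigenvalue.\\
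$(1)$ If $M$ is complete and $\mu>0$, then the only other possible eigenvalue is $\mu/4$, and all unit speed geodesics are closed, with common period $2\pi/\sqrt{\mu}$.\\
$(2)$ If $M$ is closed and $\mu=0$, then the flag curvature vanishes identically.
\end{theo}

Together with the rigidity theorems of Akbar-Zadeh \cite{AZ} and Foulon \cite{Fo}, this gives

\begin{coro}\label{cor}
A closed connected reversible Finsler manifold of dimension $n\geq 2$ with isoparametric geodesic spheres and infinite fundamental group is either locally Minkowskian or a Riemannian locally symmetric space of negative curvature.
\end{coro}

\section{Preliminaries}

\subsection{Jacobi operators}

In Sections 2 and 3, $(M,F)$ is a connected smooth Finsler manifold of dimension $n\geq2$ which is \emph{reversible}, that is, $F(-v)=F(v)$. We refer to \cite{BCS,Sh} for the basic facts. A reader interested only in Theorems \ref{thm1} and \ref{thm2} may take $F$ to be Riemannian.

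Let $SM$ be the unit tangent bundle and $S_p$ its fibre at $p$. For $v\in S_p$, let $g_v$ be the fundamental tensor at $v$ and put
$$v^\perp=\{w\in T_pM~|~g_v(v,w)=0\}=T_vS_p .$$
On $v^\perp$ we write $\langle\cdot,\cdot\rangle$ for $g_v$. The \emph{Jacobi operator} $R_v$ is the Riemann curvature in the direction $v$. We always regard it as a self-adjoint operator on $v^\perp$. Its quadratic form on unit vectors is the flag curvature.

Let $\gamma_v$ be the geodesic with $\dot\gamma_v(0)=v$. Parallel transport along $\gamma_v$, with reference vector $\dot\gamma_v$, is an isometry from $v^\perp$ to $\dot\gamma_v(t)^\perp$. We use it to identify these spaces. The operators $R_{\dot\gamma_v(t)}$ then become a smooth curve $R_v(t)$ of self-adjoint operators on $v^\perp$. Set
$$R_v'=\frac{d}{dt}\Big|_{t=0}R_v(t),\qquad R_v''=\frac{d^2}{dt^2}\Big|_{t=0}R_v(t).$$
In the Riemannian case, $R_v'=(\nabla_vR)(\cdot,v)v$. The Jacobi operator is parallel along every geodesic exactly when $R'_v=0$ for all $v\in SM$.

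Since $F$ is reversible, its geodesic coefficients are even in $v$. Hence $\gamma_{-v}(t)=\gamma_v(-t)$, these two geodesics have the same parallel transport, and $R_{-v}(t)=R_v(-t)$. In particular,
\begin{equation}\label{rev}
g_{-v}=g_v,\qquad (-v)^\perp=v^\perp,\qquad R_{-v}=R_v,\qquad R'_{-v}=-R'_v .
\end{equation}

Throughout the paper, the \emph{spectrum} of an operator is the list of its eigenvalues with multiplicities.

\subsection{Geodesic spheres}

The \emph{shape operator} of a hypersurface with unit normal field $\nu$ is $X\mapsto D^{\nu}_X\nu$, where $D^\nu$ is the covariant derivative with reference vector $\nu$. Its eigenvalues are the \emph{principal curvatures}. Up to sign, this is the definition in \cite{HCYR}, and for Riemannian metrics it is the usual one.

Let $J_v(t)$ be the solution of
\begin{equation}\label{jac}
J_v''+R_v(t)J_v=0,\qquad J_v(0)=0,\qquad J_v'(0)=I .
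\end{equation}
Then $J_v(t)$ is the differential at $v$ of the map $S_p\to M$, $u\mapsto\gamma_u(t)$. For small $t>0$, the image of this map is $G_p(t)$, the outer unit normal is $\dot\gamma_v(t)$, and the shape operator at $\gamma_v(t)$ is
$$A_v(t)=J_v'(t)J_v(t)^{-1}.$$
By \eqref{jac}, it satisfies the Riccati equation
\begin{equation}\label{ric}
A_v'+A_v^2+R_v(t)=0 .
\end{equation}
The following expansion is classical (see \cite{CV}).

\begin{lemm}\label{lemexp}
The function $tA_v(t)$ is smooth at $t=0$, and
\begin{equation}\label{exp}
A_v(t)=\frac1tI-\frac t3R_v-\frac{t^2}4R_v'-t^3\Big(\frac1{10}R_v''+\frac1{45}R_v^2\Big)+O(t^4).
\end{equation}
\end{lemm}
\begin{proof}
As $J_v(t)=tI+O(t^3)$, the function $tA_v(t)$ is smooth and equals $I+O(t^2)$. Write $A_v=t^{-1}I+tC_1+t^2C_2+t^3C_3+O(t^4)$. The coefficients of $1$, $t$ and $t^2$ in \eqref{ric} give
$$3C_1=-R_v,\qquad 4C_2=-R_v',\qquad 5C_3+C_1^2=-\tfrac12R_v'',$$
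and \eqref{exp} follows.
\end{proof}

\subsection{Odd operator fields}

The next lemma is the constant rank form of the argument by which Szab\'o \cite{Sz2} proved that two-point homogeneous spaces are symmetric; see also \cite{Gi}. We include the proof, since we need it on the unit sphere of a norm.

\begin{lemm}\label{lemodd}
Let $B_v$, $v\in S_p$, be a continuous field of self-adjoint operators on $v^\perp$ such that $B_{-v}=-B_v$. If the rank of $B_v$ is constant, then $B_v=0$ for all $v$.
\end{lemm}
\begin{proof}
Let $V_+(v)$ and $V_-(v)$ be the sums of the eigenspaces of $B_v$ with positive and with negative eigenvalues. The rank of $B_v$ is constant and $S_p$ is connected, so $V_+$ and $V_-$ are vector bundles over $S_p$. They have the same rank, because $V_-(v)=V_+(-v)$. Suppose that this rank is positive.

Fix $v_0\in S_p$. Over the contractible set $S_p\setminus\{v_0\}$, the bundle $V_+$ has a continuous unit section. Multiplying it by a continuous function which vanishes only at $v_0$, we get a continuous section $X$ of $V_+$ over $S_p$ which vanishes only at $v_0$. Put
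$$Z(v)=X(v)+X(-v)\in v^\perp\subset T_pM .$$
The two summands lie in $V_+(v)$ and $V_-(v)$ respectively, and they are not both zero. Thus $Z(v)\neq0$ for all $v$.

Since $v$ and $Z(v)$ are linearly independent, $(1-s)v+sZ(v)$ is a homotopy in $T_pM\setminus\{0\}$ from the inclusion of $S_p$ to $Z$. So $Z$ induces an isomorphism on $H_{n-1}(\,\cdot\,;\mathbb Z_2)=\mathbb Z_2$. On the other hand, $Z(-v)=Z(v)$. Hence $Z$ factors through the double covering $S_p\to\mathbb{RP}^{n-1}$, which induces zero on $H_{n-1}(\,\cdot\,;\mathbb Z_2)$. This is a contradiction.
\end{proof}

\section{Isospectral operator fields on geodesic spheres}

We treat the shape operator and the Ricci operator of the geodesic spheres together, by means of the following notion.

\begin{defi}\label{def}
An \emph{admissible family} on $M$ assigns to each $p\in M$ a number $t_p>0$, and to each $v\in S_p$ and $t\in(0,t_p)$ a self-adjoint operator $T_v(t)$ on $v^\perp$, so that the following hold.\\
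(i) The spectrum of $T_v(t)$ depends only on $p$ and $t$.\\
(ii) For each $v$, as $t\to0$,
\begin{equation}\label{adm}
T_v(t)=R_v+a\,tR_v'+t^2\big(bR_v''+Q_v\big)+O(t^3),
\end{equation}
where $Q_v$ is a fixed polynomial in $R_v$ and the traces $\tr R_v^k$, and $a,b$ are constants with
\begin{equation}\label{ab}
a\neq0,\qquad c:=b-\tfrac12a^2\neq0 .
\end{equation}
\end{defi}

In this section we assume that $M$ carries an admissible family.

\subsection{Eigenvalues of the Jacobi operator}

For shape operators in a Riemannian manifold, the first step is due to Gilkey, Swann and Vanhecke \cite{GSV}.

\begin{lemm}\label{lemoss}
The spectrum of $R_v$ is constant on $SM$.
\end{lemm}
\begin{proof}
For $k\geq1$, \eqref{adm} gives
$$\tr T_v(t)^k=\tr R_v^k+a\,t\,k\tr\big(R_v^{k-1}R_v'\big)+O(t^2).$$
By (i), both coefficients are independent of $v\in S_p$. In particular, $\tr R_v^k=f_k(p)$ for a smooth function $f_k$ on $M$. Differentiating $\tr R_v(t)^k=f_k(\gamma_v(t))$ at $t=0$, we get
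$$k\tr\big(R_v^{k-1}R_v'\big)=df_k(v).$$
Since $a\neq0$, the linear function $df_k$ is constant on $S_p$, and so it is zero. Thus every $f_k$ is constant on $M$, and these numbers determine the spectrum.
\end{proof}

Denote the distinct eigenvalues of $R_v$ by
$$\mu_1<\mu_2<\cdots<\mu_d,$$
the eigenspaces by $E_i(v)$, and the orthogonal projections onto them by $P_i=P_i(v)$. Each $P_i$ is a polynomial in $R_v$ with constant coefficients. It is therefore smooth in $v$, and $P_i(-v)=P_i(v)$ by \eqref{rev}. Moreover, $Q_v$ acts on $E_i(v)$ as a scalar $q_i$ which does not depend on $v$.

\subsection{The second derivative of the Jacobi operator}

Consider the self-adjoint operators
$$H_i(v)=P_iR_v''\big|_{E_i(v)}:E_i(v)\to E_i(v),\qquad 1\leq i\leq d.$$

\begin{lemm}\label{lemH}
For each $p$ and $i$, the spectrum of $H_i(v)$ is independent of $v\in S_p$.
\end{lemm}
\begin{proof}
Comparing \eqref{adm} with the Taylor expansion of $R_v(at)$, we find
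$$T_v(t)=R_v(at)+t^2\big(cR_v''+Q_v\big)+O(t^3).$$
By Lemma \ref{lemoss}, $R_v(at)$ has the same spectrum as $R_v$, and its eigenspaces depend smoothly on $t$. Choosing smooth orthonormal bases of them, we get orthogonal operators $U(t)=I+O(t)$ with $U(t)^{-1}R_v(at)U(t)=R_v$. Then
$$U(t)^{-1}T_v(t)U(t)=R_v+t^2\big(cR_v''+Q_v\big)+O(t^3).$$
The self-adjoint error term moves the eigenvalues by $O(t^3)$. Apply first order perturbation theory for self-adjoint operators to the other two terms, with parameter $t^2$. It shows that the eigenvalues of $T_v(t)$ which tend to $\mu_i$ are
$$\mu_i+t^2(c\beta+q_i)+O(t^3),$$
where $\beta$ runs through the spectrum of $H_i(v)$. By (i), these eigenvalues do not depend on $v\in S_p$. Since $c\neq0$, neither do the numbers $\beta$.
\end{proof}

\begin{lemm}\label{lemsum}
For every $w\in E_i(v)$, we have $P_iR_v'w=0$ and
\begin{equation}\label{sum}
\langle H_i(v)w,w\rangle=2\sum_{j\neq i}\frac{|P_jR_v'w|^2}{\mu_j-\mu_i}.
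\end{equation}
\end{lemm}
\begin{proof}
Let $W(t)$ be the orthogonal projection of $w$ to the $\mu_i$-eigenspace of $R_v(t)$. It is smooth in $t$, and $W(0)=w$. Differentiating $(R_v(t)-\mu_i)W(t)=0$ once and twice at $t=0$ gives
\begin{align}
R_v'w+(R_v-\mu_i)W'(0)&=0,\label{d1}\\
R_v''w+2R_v'W'(0)+(R_v-\mu_i)W''(0)&=0.\label{d2}
\end{align}
From \eqref{d1},
\begin{equation}\label{d3}
P_iR_v'w=0,\qquad P_jW'(0)=-\frac{P_jR_v'w}{\mu_j-\mu_i}\quad(j\neq i).
\end{equation}
The inner product of \eqref{d2} with $w$ is
$$\langle R_v''w,w\rangle=-2\langle W'(0),R_v'w\rangle .$$
Substituting \eqref{d3} gives \eqref{sum}.
\end{proof}

\subsection{Parallel Jacobi operators}

\begin{theo}\label{key}
If a connected reversible Finsler manifold carries an admissible family, then the spectrum of $R_v$ is constant on $SM$ and $R_v'=0$ for all $v\in SM$.
\end{theo}
\begin{proof}
The first statement is Lemma \ref{lemoss}. Fix $p\in M$. We prove by induction on $i$ that $R_v'P_i=0$ for all $v\in S_p$.

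Suppose that this holds for all $j<i$; for $i=1$ there is no assumption. Taking adjoints gives $P_jR_v'=0$ for $j<i$. So only the terms with $j>i$ remain in \eqref{sum}, and their denominators are positive. Hence $H_i(v)$ is positive semidefinite, and $w\in E_i(v)$ lies in its kernel exactly when $P_jR_v'w=0$ for all $j>i$. The components $P_jR'_vw$ with $j\leq i$ vanish in any case. Therefore
$$\ker H_i(v)=E_i(v)\cap\ker R_v' .$$
By Lemma \ref{lemH}, the dimension of this space is constant on $S_p$. So $R_v'P_i$ has constant rank $r$ on $S_p$.

Now put
$$B_v=R_v'P_i+P_iR_v' .$$
This is a continuous field of self-adjoint operators, and $B_{-v}=-B_v$ by \eqref{rev}. Since $P_iR_v'P_i=0$, its block form with respect to $v^\perp=E_i\oplus E_i^\perp$ is
$$B_v=\begin{pmatrix}0&C^*\\ C&0\end{pmatrix},\qquad C=R_v'\big|_{E_i}:E_i\to E_i^\perp .$$
Thus $B_v$ has constant rank $2r$. Lemma \ref{lemodd} gives $r=0$, which completes the induction. As $\sum_iP_i=I$, we obtain $R_v'=0$.
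\end{proof}

\begin{coro}\label{corkey}
If a connected reversible Finsler manifold has isoparametric geodesic spheres, then the spectrum of $R_v$ is constant on $SM$ and $R_v'=0$ for all $v\in SM$.
\end{coro}
\begin{proof}
By \eqref{exp},
$$T_v(t):=\frac3t\Big(\frac1tI-A_v(t)\Big)=R_v+\frac34\,tR_v'+t^2\Big(\frac3{10}R_v''+\frac1{15}R_v^2\Big)+O(t^3).$$
By assumption, the spectrum of $T_v(t)$ depends only on $p$ and $t$. Here $a=\frac34$ and
$$c=\frac3{10}-\frac9{32}=\frac3{160}\neq0 .$$
So the family is admissible, and Theorem \ref{key} applies.
\end{proof}

\section{Geodesic spheres in Riemannian manifolds}

In this section $M$ is Riemannian.

\subsection{Locally symmetric Osserman manifolds}

The following fact is well known (see \cite{GSV}). We recall the short proof.

\begin{lemm}\label{lemsym}
If the spectrum of $R_v$ is constant on $SM$ and $R_v'=0$ for all $v\in SM$, then $M$ is flat or locally isometric to a symmetric space of rank one.
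\end{lemm}
\begin{proof}
We have $R_v(t)=R_v=R_{-v}=R_{-v}(t)$, so $J_v(t)=J_{-v}(t)$ by \eqref{jac}. The metric in normal coordinates at $p$ is therefore invariant under $x\mapsto-x$. Thus $M$ is locally symmetric, and it is locally isometric to a simply connected symmetric space.

Let $\mathfrak a\subset T_pM$ correspond to a maximal flat of this space. The operators $R(\cdot,v)v$ on $T_pM$, $v\in\mathfrak a$, are simultaneously diagonalizable, with eigenvalues $\pm\alpha(v)^2$ for certain linear forms $\alpha$ on $\mathfrak a$. Suppose that $\dim\mathfrak a\geq2$. The unit sphere of $\mathfrak a$ is then connected, and each $\alpha$ has a zero on it. Since the spectrum is constant, $\alpha$ takes only finitely many values on this sphere. Hence every $\alpha$ is zero. So the constant spectrum consists of zeros, and $M$ is flat. In the remaining case, the rank $\dim\mathfrak a$ is one.
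\end{proof}

\subsection{Proof of Theorem \ref{thm1}}

\begin{proof}
If $M$ has isoparametric geodesic spheres, apply Corollary \ref{corkey} and Lemma \ref{lemsym}. Conversely, in a Euclidean space or a symmetric space of rank one, the isotropy group of a point acts transitively on each small geodesic sphere about it. So these spheres have constant principal curvatures.
\end{proof}

\subsection{Proof of Theorem \ref{thm2}}

\begin{proof}
We have just seen that (4) implies (3). The implications $(3)\Rightarrow(2)\Rightarrow(1)$ are immediate, since curvature homogeneity means that any two tangent spaces are related by a linear isometry which preserves the curvature tensor. Assume (1).

Let $\Ric^G_v(t)$ be the Ricci operator of $G_p(t)$ at $\gamma_v(t)$, regarded as an operator on $v^\perp$, and put $h=\tr A_v(t)$. Let $\Ric^\top$ be the operator defined by the restriction of the Ricci tensor of $M$ to $\dot\gamma_v(t)^\perp$. The Gauss equation and \eqref{ric} give
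\begin{equation}\label{gauss}
\Ric^G_v(t)=\Ric^\top-R_v(t)+hA_v-A_v^2=\Ric^\top+A_v'+hA_v .
\end{equation}
Taking the trace and using \eqref{exp}, we get
$$\tr\Ric^G_v(t)=\frac{(n-1)(n-2)}{t^2}+\operatorname{scal}(p)-\frac{2(n+1)}3\Ric(v,v)+O(t).$$
So $\Ric(v,v)$ is constant on each $S_p$. By Schur's lemma, $M$ is Einstein; call its Einstein constant $\rho$. If $n=3$, then $M$ has constant curvature and (4) holds.

Let $n\geq4$. Since $\tr R_v(t)=\rho$, we have $\tr R_v'=\tr R_v''=0$. Lemma \ref{lemexp} gives
\begin{align*}
h&=\frac{n-1}t-\frac{\rho t}3-\frac{t^3}{45}\tr R_v^2+O(t^4),\\
A_v'&=-\frac1{t^2}I-\frac13R_v-\frac t2R_v'-3t^2\Big(\frac1{10}R_v''+\frac1{45}R_v^2\Big)+O(t^3).
\end{align*}
With $\Ric^\top=\rho I$, equation \eqref{gauss} becomes
\begin{align*}
\Ric^G_v(t)={}&\Big(\frac{n-2}{t^2}+\frac{2\rho}3\Big)I-\frac n3R_v-\frac{n+1}4\,tR_v'\\
&-t^2\Big(\frac{n+2}{10}R_v''+\frac{n+2}{45}R_v^2-\frac\rho9R_v+\frac{\tr R_v^2}{45}I\Big)+O(t^3).
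\end{align*}
Define
$$T_v(t)=\frac3n\Big[\Big(\frac{n-2}{t^2}+\frac{2\rho}3\Big)I-\Ric^G_v(t)\Big].$$
By (1), its spectrum depends only on $p$ and $t$. It has the form \eqref{adm} with
$$a=\frac{3(n+1)}{4n},\qquad b=\frac{3(n+2)}{10n},\qquad c=\frac{3(n-3)(n+5)}{160\,n^2}\neq0 .$$
So this family is admissible. Theorem \ref{key} and Lemma \ref{lemsym} give (4).
\end{proof}

\section{Geodesic spheres in reversible Finsler manifolds}

Let $\mathfrak s_\kappa$ be the solution of $y''+\kappa y=0$ with $y(0)=0$ and $y'(0)=1$. In Sections 5.1 and 5.2, $(M,F)$ is reversible, the spectrum of $R_v$ is constant, and $R'_v=0$. In the notation of Section 3.1, we then have
\begin{equation}\label{J}
J_v(t)=\sum_{i=1}^d\mathfrak s_{\mu_i}(t)P_i(v).
\end{equation}
We write $\mu=\mu_d$ for the largest eigenvalue and $m\geq1$ for its multiplicity.

\subsection{The focal submanifold of a point}

The proof of the next lemma follows the Allamigeon--Warner argument for Riemannian manifolds (see \cite{Be}). It compares two opposite unit normals of a focal submanifold, a technique used in \cite{HCYR} for isoparametric hypersurfaces in Finsler space forms.

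\begin{lemm}\label{lempos}
If $M$ is complete and $\mu>0$, then every unit speed geodesic has period $2\pi/\sqrt\mu$, and every $\mu_i$ equals $\mu$ or $\mu/4$.
\end{lemm}
\begin{proof}
Put $L=\pi/\sqrt\mu$, fix $p$, and define $e:S_p\to M$ by $e(u)=\gamma_u(L)$. We have $\mathfrak s_\mu(L)=0$, and $\mathfrak s_{\mu_i}(L)>0$ for $i<d$. By \eqref{J}, $e$ has constant rank $n-1-m$.

Fix $v\in S_p$, put $q=e(v)$, and let $\Lambda$ be the component of $e^{-1}(q)$ through $v$. By the constant rank theorem, $\Lambda$ is a closed $m$-manifold and the image $N\subset T_qM$ of $de$ is constant along $\Lambda$. Consider the set of unit normals
$$\Sigma=\{\eta\in S_q~|~g_\eta(\eta,N)=0\}.$$
The Legendre transformation identifies $\Sigma$ with the unit sphere in the annihilator of $N$. Hence $\Sigma$ is an $m$-sphere, and $\Sigma=-\Sigma$ by \eqref{rev}.

For $u\in\Lambda$, the image of $J_u(L)$ lies in $\dot\gamma_u(L)^\perp$, so $\dot\gamma_u(L)\in\Sigma$. The map $u\mapsto\dot\gamma_u(L)$ from $\Lambda$ to $\Sigma$ is continuous and injective. Its image is open by invariance of domain and closed by compactness. So it is onto, and there is $u\in\Lambda$ with $\dot\gamma_u(L)=-\dot\gamma_v(L)$. Reversibility now gives
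$$\gamma_v(L+t)=\gamma_u(L-t),\qquad\text{and so}\qquad\gamma_v(2L)=p .$$
This holds for all $p$ and $v$. Applying it at each point of a unit speed geodesic $\gamma$, we get $\gamma(t+2L)=\gamma(t)$.

Finally, the map $v\mapsto\gamma_v(2L)$ is constant on $S_p$, so $J_v(2L)=0$. By \eqref{J}, $\mathfrak s_{\mu_i}(2L)=0$ for every $i$. Thus $\mu_i=k^2\mu/4$ for a positive integer $k$, and $k\leq2$ because $\mu_i\leq\mu$.
\end{proof}

\subsection{Flat directions}

\begin{lemm}\label{lemzero}
If $M$ is closed and $\mu=0$, then $R_v=0$ for all $v$.
\end{lemm}
\begin{proof}
Identify $T_vSM$ with the space of Jacobi fields along $\gamma_v$ spanned by $\dot\gamma_v$ and the normal Jacobi fields, with the norm $(|Y(0)|^2+|Y'(0)|^2)^{1/2}$. The differential of the geodesic flow $\varphi_t$ shifts the parameter of $Y$. The differential of the projection $\pi:SM\to M$ is $Y\mapsto Y(0)$. There is a smooth $\varphi_t$-invariant splitting
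$$TSM=\mathcal E^s\oplus\mathcal E^c\oplus\mathcal E^u .$$
Here $\mathcal E^s$ and $\mathcal E^u$ are spanned by the fields $e^{-\sqrt{-\mu_i}\,t}w$ and $e^{\sqrt{-\mu_i}\,t}w$ respectively, with $w\in E_i(v)$ and $i<d$. The bundle $\mathcal E^c$ is spanned by $\dot\gamma_v$ and the fields $w$ and $tw$ with $w\in E_d(v)$.

We first show that $\mathcal E^{cs}=\mathcal E^c\oplus\mathcal E^s$ is integrable. The $\mathcal E^u$-component of the Lie bracket is a $\varphi_t$-invariant tensor $\Theta:\mathcal E^{cs}\times\mathcal E^{cs}\to\mathcal E^u$. It is bounded, since $SM$ is compact. For $Y,Z\in\mathcal E^{cs}$ and $t\geq0$, this gives
$$|d\varphi_t\,\Theta(Y,Z)|=|\Theta(d\varphi_tY,d\varphi_tZ)|\leq C(1+t)^2|Y||Z| .$$
Nonzero vectors of $\mathcal E^u$ grow exponentially, so $\Theta=0$. Reversing time shows that $\mathcal E^c\oplus\mathcal E^u$ is integrable. Hence so is their intersection $\mathcal E^c$.

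Next we show that $v$ and $-v$ lie in the same leaf of $\mathcal E^c$. On such a leaf, $\pi$ has constant rank. Its differential at $v$ has kernel $E_d(v)\subset T_vS_p$ and image
$$\Pi(v)=\mathbb Rv\oplus E_d(v)\subset T_pM .$$
By the constant rank theorem, the distribution $E_d$ on $S_p$ is integrable and $\Pi$ is constant along its leaves. So the leaf $\Lambda$ of $E_d$ through $v$ is an open subset of the $m$-sphere $S_p\cap\Pi(v)$. If $u$ lies in the closure of $\Lambda$, then $\Pi(u)=\Pi(v)$ by continuity. The leaf through $u$ is then open in the same sphere, so it meets $\Lambda$ and equals $\Lambda$. Since $m\geq1$, it follows that $\Lambda=S_p\cap\Pi(v)$, and this sphere contains $-v$.

Consequently, the diffeomorphism $\sigma(v)=-v$ of $SM$ maps each leaf of $\mathcal E^{cs}$ to itself, and so $d\sigma(\mathcal E^{cs})=\mathcal E^{cs}$. But $d\sigma$ takes a Jacobi field $Y(t)$ to $Y(-t)$, so $d\sigma(\mathcal E^s)=\mathcal E^u$. Therefore $\mathcal E^u=0$, and there are no negative eigenvalues.
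\end{proof}

\subsection{Proofs of Theorem \ref{thm3} and Corollary \ref{cor}}

\begin{proof}[Proof of Theorem \ref{thm3}]
One implication is Corollary \ref{corkey}. Conversely, if the spectrum of $R_v$ is constant and $R_v'=0$, then \eqref{J} shows that the principal curvatures of $G_p(t)$ are the numbers $\mathfrak s_{\mu_i}'(t)/\mathfrak s_{\mu_i}(t)$, with constant multiplicities. Statements (1) and (2) are Lemmas \ref{lempos} and \ref{lemzero}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
If $\mu>0$, then the flag curvature is at least $\mu/4$ by Theorem \ref{thm3}(1). The Bonnet--Myers theorem \cite{BCS} makes the fundamental group finite, which is excluded.

If $\mu=0$, then the flag curvature vanishes by Theorem \ref{thm3}(2). By Akbar-Zadeh's theorem \cite{AZ}, a closed Finsler manifold with vanishing flag curvature is locally Minkowskian.

If $\mu<0$, we apply Foulon's theorem \cite{Fo}: a closed reversible Finsler manifold of negative flag curvature whose Jacobi operator is parallel along geodesics is isometric to a Riemannian locally symmetric space.
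\end{proof}

\begin{rema}
The Hilbert metric of a bounded smooth strongly convex domain is complete and reversible, and it has constant negative flag curvature. Its geodesic spheres are therefore isoparametric, although the metric is Riemannian only for ellipsoids. So Theorem \ref{thm1} does not carry over literally to complete Finsler manifolds. We do not decide here whether the metrics in Theorem \ref{thm3}(1) must be Riemannian.
\end{rema}

\end{document}
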